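\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=(\emph{\roman*})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introLines}{Theorem \ref{thm:lines}}
\newtheorem*{introQuartics}{Theorem \ref{thm:quartics}}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\Quad}{\mathcal{Q}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hD}{\widehat{D}}
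\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the Schwarz genus of lines, bitangents and flexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine the \emph{Schwarz genus} of three classical enumerative problems. The covering that orders the 27 lines on a smooth cubic surface has genus 19, one less than the bound given by dimension. The coverings that order the 28 bitangents and the 24 flexes of a plane quartic both have genus 15. This settles a problem of Chen--Gu, who obtained the lower bounds 16, 9 and 9. The lower bound for lines comes from a \emph{skew-symmetrization} argument that excludes maps into a \emph{partial free resolution}. As an application, we improve the lower bounds for the topological complexity of the three problems from 15, 8, 8 to 18, 14, 14.
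\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
An enumerative problem with $m$ solutions defines a covering of its space of nondegenerate instances, whose fiber is the set of orderings of the solutions. Usually this covering has no section, so the solutions cannot be listed continuously. The \emph{Schwarz genus} \cite{Schwarz} is the least number of open sets that cover the base and over each of which there is such a list. Smale \cite{Smale} showed that it bounds the number of branchings in any algorithm approximating the solutions. He applied this to the roots of a polynomial, a case studied further by Vassiliev \cite{Vassiliev}, De Concini--Procesi--Salvetti \cite{DPS} and Arone \cite{Arone}.

The corresponding questions in enumerative geometry are more recent. Chen--Wan \cite{CW} treated the flexes of plane cubics. Chen--Gu \cite{CG} then considered three problems:
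\begin{enumerate}
  \item the 27 lines, over the space $B_{\mathrm{line}}\subset\PP^{19}$ of smooth cubic surfaces;
  \item the 28 bitangents, over the space $B_{\mathrm{btg}}\subset\PP^{14}$ of smooth plane quartics;
  \item the 24 flexes, over the space $B_{\mathrm{flex}}\subset B_{\mathrm{btg}}$ of quartics whose flexes are distinct.
\end{enumerate}
For the genera of the three ordering coverings they proved
\begin{equation}\label{eq:CG}
  16\leq g_{\mathrm{line}}\leq 20 , \qquad 9\leq g_{\mathrm{btg}}\leq 15 , \qquad 9\leq g_{\mathrm{flex}}\leq 15 .
\end{equation}
The upper bounds hold because the bases are affine varieties of dimension 19, 14 and 14. The lower bounds come from the orbit of one very symmetric surface or curve under the projective unitary group. Chen--Gu did not expect their lower bounds to be sharp, and they left the improvement of \eqref{eq:CG} as an open problem. We compute all three numbers.

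Our method has a parallel in Dehling's work on weak Lie 3-algebras \cite{Dehling}, which rests on two devices. The first replaces sign representations by free resolutions that are exact only up to a fixed degree, and lifts the structure at hand into them. The second is skew-symmetrization, which turns the weak structures into strict ones once $2$ and $3$ are invertible. Both have a counterpart here. The inequality $g\leq r+1$ asks for an equivariant map into a join whose chain complex is a free resolution cut off in degree $r$. To exclude such a map we skew-symmetrize in characteristic $3$, where one can average over reflections but not over a whole symmetric group $\Sy_3$. What survives is the cohomology class that obstructs skew-symmetrization in arity three (Remark~\ref{rk:Dehling}). We use no theorem of \cite{Dehling}.

Section~\ref{S:Prelim} collects the background. In Section~\ref{S:Moduli}, we study the moduli space of marked cubic surfaces together with the actions of the Weyl group $W(E_6)$ and of complex conjugation. This leads in Section~\ref{S:Lines} to our main result.

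\begin{introLines}
  The covering that orders the lines on a smooth cubic surface has Schwarz genus $g_{\mathrm{line}}=19$.
\end{introLines}

The answer is neither of the bounds in \eqref{eq:CG}. For the lower bound we start from the orbit of the Fermat cubic used in \cite{CG}, and compare it with its mirror image. The two orbits are homologous but carry opposite classes in group homology, and we show that this raises the genus by three. For the upper bound we consider the top obstruction, as in \cite{DPS}. It is killed by $2$, because of complex conjugation, and by $45$, the number of tritangent planes. Killing an obstruction by coprime integers is a familiar technique, see \cite{Ozaydin}.

For quartics, the dimension bound turns out to be sharp. In Section~\ref{S:Quartics}, we thicken a unitary orbit by a symmetric six-dimensional torus and obtain the following.

\begin{introQuartics}
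  The coverings that order the bitangents and the flexes of a plane quartic have Schwarz genus $g_{\mathrm{btg}}=g_{\mathrm{flex}}=15$.
\end{introQuartics}

We close in Section~\ref{S:Appl} with the consequences for algorithms. One computation in group cohomology is deferred to Appendix~\ref{A:comp}.

\section{Preliminaries}\label{S:Prelim}
This section contains standard material. We fix notation in Section~\ref{S:Prelim:CN} and recall the Schwarz genus in Section~\ref{S:Prelim:Genus}. Section~\ref{S:Prelim:Tr} lists the transfer maps we need, and Section~\ref{S:Prelim:Orb} states a result of Chen--Gu.

\subsection{Conventions and notation}\label{S:Prelim:CN}
All varieties are complex and carry the classical topology. We write $\Sy_m$ for the symmetric group and put $\FF=\FF_3$.

For a finite group $\Gamma$, let $\Der(\Gamma)$ be the derived category of $\FF[\Gamma]$-modules. Complexes are graded homologically, and $K[1]$ is $K$ shifted up by one. The truncations $\tau_{\leq j}K$ and $\tau_{\geq j}K$ keep the homology in the indicated degrees. We put
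\[
  H^j(\Gamma;K)=\Hom_{\Der(\Gamma)}(\FF,K[j]) .
\]
This is a graded module over $H^*(\Gamma;\FF)$. For a $\Gamma$-space $Z$, we denote by $C(Z)\in\Der(\Gamma)$ its singular chains with coefficients in $\FF$.

\subsection{The Schwarz genus and partial free resolutions}\label{S:Prelim:Genus}
Let $J_r(\Gamma)$ be the join of $r+1$ copies of $\Gamma$. It is an $(r-1)$-connected free $\Gamma$-complex of dimension $r$. Its cellular chains are therefore a free resolution of $\ZZ$ cut off in degree $r$. For a principal $\Gamma$-bundle $X\to B$ of genus $g$ over a manifold or CW complex, we use the following facts \cite{Schwarz}.
\begin{enumerate}[label=(G\arabic*)]
  \item\label{G:join} We have $g\leq r+1$ if and only if there is a $\Gamma$-map $X\to J_r(\Gamma)$. In particular, pulling back does not increase the genus, and $g\geq r+1$ if some class of degree $r$ in the cohomology of $\Gamma$ is nonzero on $B$.
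  \item\label{G:ind} Extending the structure group along an inclusion $\Gamma\subset\Gamma'$ does not change the genus, since it replaces $X$ by a disjoint union of copies of $X$.
  \item\label{G:top} Suppose that $B$ has the homotopy type of a complex of dimension $N\geq3$. Then $g\leq N+1$. Moreover, $g\leq N$ if and only if an obstruction class $o\in H^N(B;L)$ vanishes. Here $L=\pi_{N-1}(J_{N-1}(\Gamma))$, and $o$ is pulled back from $H^N(\Gamma;L)$.
\end{enumerate}
By Andreotti--Frankel \cite{AF}, the hypothesis of \ref{G:top} holds for a smooth affine variety of dimension $N$.

\subsection{Transfers}\label{S:Prelim:Tr}

\subsubsection{Finite coverings}\label{S:Prelim:Tr:cov}
Let $X\to B$ be as above and let $L$ be a $\Gamma$-module. A class in $H^*(B;L)$ that vanishes on $X/\Gamma'$ is killed by the index $[\Gamma:\Gamma']$.

Suppose that $H^j(B;-)$ vanishes on all $\Gamma$-modules for $j>N$. Then $H^N(B;-)$ is right exact. Applying it to $\ZZ[\Gamma]\otimes L\to L$ shows that the transfer $H^N(X;L)\to H^N(B;L)$ is surjective. By downward induction we obtain the following: if $B$ is finite-dimensional and $X$ has no cohomology above degree $N$ with any constant coefficients, then $H^j(B;L)=0$ for all $j>N$ and all $L$.

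\subsubsection{The norm}\label{S:Prelim:Tr:norm}
The norm is a natural transformation $H_j(\Gamma;K)\to H^{-j}(\Gamma;K)$ on $\Der(\Gamma)$. It takes cap products to cup products, up to sign, and it is invertible on bounded complexes of free modules \cite[Chapters~VI, VII]{Brown}. For a finite-dimensional free $\Gamma$-complex or $\Gamma$-manifold $Z$, it thus gives
\begin{equation}\label{eq:norm}
  H_j(Z/\Gamma;\FF)\cong H^{-j}(\Gamma;C(Z)) .
\end{equation}
Let $Z$ be a closed connected oriented $d$-manifold whose orientation is preserved by $\Gamma$. Then \eqref{eq:norm} takes the fundamental class of $Z/\Gamma$ to the morphism $\FF[d]=\tau_{\geq d}C(Z)\to C(Z)$.

\subsubsection{Fiber bundles}\label{S:Prelim:Tr:Gysin}
Let $Z\to Z'$ be an equivariant fiber bundle with closed connected oriented fibers of dimension $d$. Suppose that $\Gamma$ acts on the orientation of the fibers by a character $\varepsilon$. Dual to integration along the fibers, there is a Gysin morphism
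\[
  t\colon C(Z')\otimes\varepsilon\,[d]\longrightarrow C(Z)
\]
in $\Der(\Gamma)$. It commutes with restriction to subgroups and to invariant subspaces of $Z'$. Over a point, it is the fundamental class of the fiber.

\subsection{Orbits of projective unitary groups}\label{S:Prelim:Orb}
Let $\ell$ be a prime not dividing $n$, and let $K\subset\SU_n$ be an elementary abelian $\ell$-group of rank $n-1$. It embeds in $\PU_n$. Let $c_2,\dots,c_n\in H^*(K;\FF_\ell)$ be the Chern classes of its representation on $\CC^n$.

\begin{pp}[{\cite[Section~2]{CG}}]\label{pp:CG}
  If $c_2,\dots,c_n$ is a regular sequence, then the classifying map of $\PU_n\to\PU_n/K$ induces an isomorphism
  \[
    H^*(K;\FF_\ell)/(c_2,\dots,c_n)\cong H^*(\PU_n/K;\FF_\ell) .
  \]
\end{pp}

For example, let $V\subset\PU_3$ be a Klein four-group. It lifts to $\SU_3$, where it is conjugate to the group of diagonal sign matrices. In $H^*(V;\FF_2)=\FF_2[x,y]$ we have $c_2=(x^2+xy+y^2)^2$ and $c_3=x^2y^2(x+y)^2$, which are coprime. Hence
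\begin{equation}\label{eq:Klein}
  H^8(V;\FF_2)\longrightarrow H^8(\PU_3/V;\FF_2)=\FF_2 \quad\text{is surjective.}
\end{equation}

\section{The moduli space of marked cubic surfaces}\label{S:Moduli}
Here we prepare the proof of Theorem~\ref{thm:lines}. After introducing the spaces in Section~\ref{S:Moduli:Def}, we compute the action of complex conjugation in Section~\ref{S:Moduli:Conj} and the first homology group in Section~\ref{S:Moduli:H1}. In Section~\ref{S:Moduli:Fermat}, we locate the Fermat cubic. For the classical geometry we refer to \cite[Chapters~8, 9]{Dolgachev}.

\subsection{Marked cubic surfaces}\label{S:Moduli:Def}
A \emph{marking} of a smooth cubic surface is a labeling of its lines that respects a fixed incidence pattern. Let $X$ be the space of marked smooth cubic surfaces in $\PP^3$. It is a connected principal bundle over $B_{\mathrm{line}}$ with group $W=W(E_6)$. The covering that orders the lines is its extension along $W\subset\Sy_{27}$. By \ref{G:ind}, the genus of $X\to B_{\mathrm{line}}$ is $g_{\mathrm{line}}$.

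The group $\PGL_4$ acts freely and properly on $X$ and commutes with $W$. The quotient $M$ is the space of six ordered points of $\PP^2$ in general position, up to projective equivalence. It is a smooth affine variety of dimension four. We also use
\[
  \tM=X/\PU_4 .
\]
The projection $\tM\to M$ is a bundle with contractible fibers, so the two spaces have the same homology.

Complex conjugation defines an involution $\sigma$ of $X$ that commutes with $W$. It descends to $\tM$ and to $M$, where it conjugates the six points. On the 15-dimensional Lie algebra of $\PU_4$, its fixed space $\mathfrak{so}_4$ has codimension nine. Thus
\begin{equation}\label{eq:orient}
  \text{$\sigma$ reverses the orientation of the fibers of $X\to\tM$, and $W$ preserves it.}
\end{equation}

\subsection{Complex conjugation}\label{S:Moduli:Conj}
The rational cohomology of $M$ is known \cite{BG}. We need an integral statement.

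\begin{lm}\label{lm:parity}
  The group $H^j(M;\ZZ)$ is free, and $\sigma$ acts on it by $(-1)^j$.
\end{lm}

\begin{proof}
  Let $S$ be a smooth del Pezzo surface of degree four or five, and let $E$ be the union of its lines. Then $E$ is connected, no three of its components meet, and its components generate $H_2(S;\ZZ)$. Lefschetz duality and the exact sequence of the pair $(S,E)$ give
  \[
    H^1(S\setminus E)=\ker\bigl(H_2(E)\to H_2(S)\bigr) , \qquad H^2(S\setminus E)=H_1(E) ,
  \]
  and there is no higher cohomology. Both groups are free and depend only on the labeled configuration of lines. Conjugation preserves the orientation of $S$, reverses that of each line, and preserves the labeled intersection graph. So it acts on $H^j(S\setminus E)$ by $(-1)^j$.

  Forgetting the sixth point maps $M$ to the space of five points in general position, up to projective equivalence. The base is $S\setminus E$ for the surface of degree five. The fiber is the complement of ten lines and a conic in $\PP^2$, which is $S\setminus E$ for a surface of degree four. The pairs $(S,E)$ of degree four form a smooth proper family with a relative normal crossing divisor, so the map is a fiber bundle. By the first paragraph, its monodromy on cohomology is trivial.

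  The second page of the Serre spectral sequence is therefore free, and $\sigma$ acts on it by $(-1)^j$ in total degree $j$. The differentials commute with $\sigma$, hence vanish. So $H^j(M;\ZZ)$ is free, and $(-1)^j\sigma$ is a unipotent involution of it, that is, the identity.
\end{proof}

\subsection{The first homology group}\label{S:Moduli:H1}
Let $Q$ be the root lattice of type $E_6$, and let $R$ be the set of the 36 pairs $\pm\alpha$ of roots. Evaluating quadratic forms $Q\to\FF$ on roots gives a submodule $\Quad$ of the permutation module $\FF^R$. The next lemma is the description of the units on $M$ due to Hacking--Keel--Tevelev \cite{HKT}, and we recall the argument.

\begin{lm}\label{lm:H1}
  We have $\dim\Quad=21$, and $H_1(M;\FF)\cong\FF^R/\Quad$ as $W$-modules.
\end{lm}

\begin{proof}
  Consider the map $\ZZ^R\to\Sym^2Q$ sending $\pm\alpha$ to $\alpha^2$. Let $\alpha\neq\beta$ be simple roots, and let $\gamma$ be the sum of the simple roots strictly between them in the Dynkin diagram. Then
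  \[
    2\alpha\beta=(\alpha+\gamma+\beta)^2-(\alpha+\gamma)^2-(\gamma+\beta)^2+\gamma^2 ,
  \]
  and each term on the right is the square of a root or zero. So the map is surjective after inverting $2$. Hence $\dim\Quad=21$, and the kernel has rank $15$. It suffices to identify this kernel with $H^1(M;\ZZ)$, since we can then reduce modulo $3$ and dualize.

  As $M$ is an open subset of an affine space, $H^1(M;\ZZ)$ is the group of units on $M$ modulo constants. Let $[ijk]$ be the determinant expressing that three of the points are collinear, and $\kappa$ the one expressing that all six lie on a conic. The units are the monomials in these 21 determinants that have degree zero in each point. They form a lattice of rank $15$.

  Realize the roots as the linear forms $\pm(t_i-t_j)$, $\pm(t_i+t_j+t_k)$ and $\pm(t_1+\dots+t_6)$ on $\CC^6$. On the complement of their hyperplanes, the points $(1:t_i:t_i^3)$ are in general position. The resulting map to $M$ is $W$-equivariant, because the value of a root is its restriction to the group $\Pic^0\cong\CC$ of the cuspidal cubic through the points. Up to sign, we have
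  \[
    [ijk]=(t_i-t_j)(t_i-t_k)(t_j-t_k)(t_i+t_j+t_k) , \qquad
    \kappa=(t_1+\dots+t_6)\prod_{i<j}(t_i-t_j) .
  \]
  This gives an equivariant map $H^1(M;\ZZ)\to\ZZ^R$. The exponents of a monomial can be read off from its image, so the map is injective and its image is saturated. In $\Sym^2Q$, the determinants $[ijk]$ and $\kappa$ go to $3(t_i^2+t_j^2+t_k^2)$ and $6(t_1^2+\dots+t_6^2)$. Since $\kappa$ has degree two in each point, a monomial of degree zero in each point goes to zero. The image is thus a saturated sublattice of rank $15$ of the kernel, and so equals it.
\end{proof}

\subsection{The Fermat cubic}\label{S:Moduli:Fermat}
Put $\omega=e^{2\pi i/3}$. The matrices
\[
  g_1=\diag(\omega,\omega,\bar\omega,\bar\omega) , \quad
  g_2=\diag(\omega,\bar\omega,\omega,\bar\omega) , \quad
  g_3=\diag(\omega,\bar\omega,\bar\omega,\omega)
\]
generate a group $K\cong(\ZZ/3)^3$ in $\SU_4$, which preserves the Fermat cubic $x_0^3+x_1^3+x_2^3+x_3^3=0$. Choose a marking of this surface. The action on the lines identifies $K$ with a subgroup $A\subset W$. The image $p\in\tM$ of the marked surface is fixed by $A$. The fiber $\Phi\subset X$ over $p$ is a copy of $\PU_4$, and $\Phi/A=\PU_4/K$.

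Each $g_i$ has six fixed points on the surface. By the Lefschetz formula it has trace $3$ on $Q$, so its fixed space has dimension four. It is therefore a product of two reflections \cite{Carter}, and hence a rotation in the Weyl group of a subsystem of type $A_2$. The three rotations commute and generate distinct subgroups, so the three subsystems are pairwise orthogonal. Their Weyl groups generate
\[
  W_0=\Sy_3\times\Sy_3\times\Sy_3=A\rtimes D\subset W ,
\]
where $D\cong(\ZZ/2)^3$ is generated by one reflection from each factor.

We have
\[
  H^*(A;\FF)=\Lambda(u_1,u_2,u_3)\otimes\FF[\xi_1,\xi_2,\xi_3] ,
\]
where the $u_i$ are dual to the $g_i$ and $\xi_i$ is the Bockstein of $u_i$. The $i$-th reflection changes the signs of $u_i$ and $\xi_i$ and fixes the other generators. We put $u=u_1u_2u_3$.

\begin{lm}\label{lm:Fermat}
  There is a $D$-invariant class $f\in H^{12}(A;\FF)$ with $\langle fu,[\Phi/A]\rangle\neq0$.
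\end{lm}

\begin{proof}
  The weights of $K$ on $\CC^4$ are $\xi_1+\xi_2+\xi_3$, $\xi_1-\xi_2-\xi_3$, $-\xi_1+\xi_2-\xi_3$ and $-\xi_1-\xi_2+\xi_3$. Their elementary symmetric functions generate the ideal
  \[
    I=\bigl(\,\xi_1^2+\xi_2^2+\xi_3^2 ,\ \ \xi_1\xi_2\xi_3 ,\ \ \xi_1^2\xi_2^2+\xi_1^2\xi_3^2+\xi_2^2\xi_3^2\,\bigr) .
  \]
  These generators have no common zero except the origin, so they form a regular sequence. The top graded piece of $\FF[\xi_1,\xi_2,\xi_3]/I$ is a line in polynomial degree six.

  The ideal $I$ is stable under all signed permutations of the $\xi_i$. Hence the three sign changes act on this line by the same sign. Their product acts trivially in even polynomial degree, so the sign is $+1$. Averaging over $D$, we can represent a generator of the line by an invariant polynomial $f$. By Proposition~\ref{pp:CG}, the class $fu$ generates $H^{15}(\Phi/A;\FF)$.
\end{proof}

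The last ingredient is a vanishing statement. It follows from Lemma~\ref{lm:H1} by a direct computation, which we give in Appendix~\ref{A:comp}.

\begin{lm}\label{lm:vanish}
  We have $H^4\bigl(W_0;H_1(M;\FF)\bigr)=0$.
\end{lm}

\section{The 27 lines}\label{S:Lines}
We now prove the main result.

\begin{thm}\label{thm:lines}
  The covering that orders the lines on a smooth cubic surface has Schwarz genus $g_{\mathrm{line}}=19$.
\end{thm}

The lower bound is Proposition~\ref{pp:lower} in Section~\ref{S:Lines:SS}, and the upper bound is Proposition~\ref{pp:upper} in Section~\ref{S:Lines:Top}.

\subsection{Skew-symmetrization}\label{S:Lines:SS}
Let $\hD=D\times\langle\sigma\rangle$, a group of order $16$. It normalizes $A$. It therefore acts on $H^*(A;K)$ for every complex $K$ of modules over $W\times\langle\sigma\rangle$, compatibly with products. We need two characters of $\hD$. The character $\sgn$ is $-1$ on each of the three reflections and on $\sigma$. The character $\varepsilon$ is trivial on $D$ and $-1$ on $\sigma$. Since $\sigma$ centralizes $A$, we have
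\begin{equation}\label{eq:uchar}
  \gamma u=\sgn(\gamma)\,\varepsilon(\gamma)\,u \qquad\text{for }\gamma\in\hD .
\end{equation}

Let $t$ be the Gysin morphism of $X\to\tM$. Together with \eqref{eq:norm}, it defines a linear form
\[
  \lambda\colon H^{15}\bigl(A;C(\tM)\bigr)\xrightarrow{\ t\ }H^0\bigl(A;C(X)\bigr)\cong H_0(X/A;\FF)=\FF .
\]
The group $\hD$ acts trivially on $H_0(X/A;\FF)$. So \eqref{eq:orient} gives
\begin{equation}\label{eq:lchar}
  \lambda(\gamma x)=\varepsilon(\gamma)\,\lambda(x) \qquad\text{for }\gamma\in\hD .
\end{equation}

The fixed point $p$ defines a class $[p]\in H^0(A;C(\tM))$. We call
\[
  \theta=\sum_{\gamma\in\hD}\sgn(\gamma)\,\gamma[p]
\]
its \emph{skew-symmetrization}. The next two lemmas say that $\lambda$ detects a multiple of $u\theta$, while the homology of $\tM$ in degrees at most two does not detect $u\theta$.

\begin{lm}\label{lm:detect}
  For the class $f$ of Lemma~\ref{lm:Fermat}, we have $\lambda(fu\theta)\neq0$.
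\end{lm}

\begin{proof}
  The Gysin morphism takes $[p]$ to the fundamental class of $\Phi$. By Section~\ref{S:Prelim:Tr:norm}, it follows that
  \[
    \lambda(fu\,[p])=\pm\langle fu,[\Phi/A]\rangle\neq0 .
  \]
  The class $f$ is $\hD$-invariant. So \eqref{eq:uchar} and \eqref{eq:lchar} give
  \[
    \lambda(fu\cdot\gamma[p])=\varepsilon(\gamma)\,\lambda\bigl(\gamma^{-1}(fu)\cdot[p]\bigr)=\sgn(\gamma)\,\lambda(fu\,[p]) .
  \]
  Summing over $\hD$, we find $\lambda(fu\theta)=16\,\lambda(fu\,[p])$, which is nonzero in $\FF$.
\end{proof}

\begin{lm}\label{lm:trunc}
  The image of $u\theta$ in $H^3\bigl(A;\tau_{\leq2}C(\tM)\bigr)$ is zero.
\end{lm}

\begin{proof}
  The class $\theta$ transforms by $\sgn$. By \eqref{eq:uchar}, the class $u\theta$ transforms by $\varepsilon$. Since $16$ is invertible in $\FF$, passing to $\varepsilon$-isotypic components is exact, and it is enough to show that this component of $H^3(A;\tau_{\leq2}C(\tM))$ vanishes.

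  The group in question has a $\hD$-stable filtration whose quotients are subquotients of
  \[
    H^{3+j}\bigl(A;H_j(M;\FF)\bigr) , \qquad j=0,1,2 .
  \]
  By Lemma~\ref{lm:parity}, the involution $\sigma$ acts on the $j$-th of these groups by $(-1)^j$. So only $j=1$ contributes to the $\varepsilon$-isotypic component. Its contribution is a subquotient of
  \[
    H^4\bigl(A;H_1(M;\FF)\bigr)^D=H^4\bigl(W_0;H_1(M;\FF)\bigr) ,
  \]
  which is zero by Lemma~\ref{lm:vanish}.
\end{proof}

\begin{pp}\label{pp:lower}
  Let $J=J_{17}(W)$. No morphism $\varphi\colon C(X)\to C(J)$ in $\Der(A)$ induces an isomorphism on $H_0$. In particular, $g_{\mathrm{line}}\geq19$.
\end{pp}

\begin{proof}
  Suppose that $\varphi$ is such a morphism. It induces an isomorphism on $H_0(A;-)$. Since $A$ acts freely on $X$ and on $J$, it also induces an isomorphism on $H^0(A;-)$, by \eqref{eq:norm}. Lemma~\ref{lm:detect} then shows that
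  \[
    \varphi\circ t\colon C(\tM)[15]\longrightarrow C(J)
  \]
  does not annihilate $fu\theta$.

  On the other hand, the homology of $(\tau_{\geq3}C(\tM))[15]$ lies in degrees at least $18$, and that of $C(J)$ lies in degrees at most $17$. There are no nonzero morphisms from the first complex to the second. Hence $\varphi\circ t$ factors through $(\tau_{\leq2}C(\tM))[15]$. By Lemma~\ref{lm:trunc} it annihilates $u\theta$, and therefore also $fu\theta$. This is a contradiction.

  In particular, there is no $W$-map $X\to J_{17}(W)$, and the last assertion follows from \ref{G:join}.
\end{proof}

\begin{rk}\label{rk:Dehling}
  The classes $u_i$ can be seen in Dehling's resolution of the sign representation of $\Sy_3$ \cite[Section~2.2]{Dehling}. It has a generator $l_3$ in degree zero and generators $l_{3;1}$, $l_{3;2}$ in degree one. The cochain with values $1$ and $0$ on the latter two is a cocycle modulo $3$, and it generates $\Ext^1_{\Sy_3}(\sgn,\FF)$. Its restriction to the rotation subgroup is $\pm u_i$. The class has no analogue when $6$ is invertible, because skew-symmetrization then splits the resolution.
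\end{rk}

\subsection{The top obstruction}\label{S:Lines:Top}
By \ref{G:top}, the inequality $g_{\mathrm{line}}\leq19$ is equivalent to the vanishing of a class $o\in H^{19}(B_{\mathrm{line}};L)$ that is pulled back from $H^{19}(W;L)$.

\begin{lm}\label{lm:two}
  We have $2o=0$.
\end{lm}

\begin{proof}
  Since $\sigma$ commutes with $W$, it acts on $H^{19}(B_{\mathrm{line}};L)$ and fixes every class pulled back from $W$. We show that it acts by $-1$.

  The base of the bundle $X\to\tM$ has the homotopy type of a complex of dimension four, and the fiber has dimension $15$. Therefore
  \[
    H^{19}(X;L)=H^4(M;\ZZ)\otimes H^{15}(\PU_4;\ZZ)\otimes L .
  \]
  By Lemma~\ref{lm:parity} and \eqref{eq:orient}, the involution $\sigma$ acts on this group by $-1$. The transfer to $H^{19}(B_{\mathrm{line}};L)$ commutes with $\sigma$, and it is surjective by Section~\ref{S:Prelim:Tr:cov}.
\end{proof}

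\begin{lm}\label{lm:fortyfive}
  We have $45o=0$.
\end{lm}

\begin{proof}
  Fix the labels of three coplanar lines, and let $W_1\subset W$ be the stabilizer of this set of labels. It has index $45$. Every marked surface $x\in X$ now has a distinguished tritangent plane $\Pi_x$, which does not change when $x$ is moved by $W_1$.

  Call $x$ and $gx$ equivalent if $g\in\PGL_4$ fixes $\Pi_x$ pointwise, and let $Y$ be the quotient of $X$ by this relation. A point of $Y$ is an abstract marked surface together with a linear embedding of its distinguished plane in $\PP^3$. Thus $Y$ is a bundle over $M$ whose fiber is the space of linear embeddings $\PP^2\to\PP^3$. This fiber is homotopy equivalent to the manifold of unitary 3-frames in $\CC^4$ modulo scalars, which has dimension $14$. Hence $Y$ has no cohomology above degree $18$, with any constant coefficients.

  The group $W_1$ acts on $Y$, and we claim that the action is free. Suppose that $wx=gx$, where $w\in W_1$ and $g$ fixes $\Pi_x$ pointwise. Then $g$ is an automorphism of the underlying surface, and it has finite order. It fixes two intersecting lines of the surface pointwise, so it acts trivially on the tangent plane at their common point. An automorphism of finite order with this property is the identity. Therefore $g=1$ and $w=1$.

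  By Section~\ref{S:Prelim:Tr:cov}, we have $H^{19}(Y/W_1;L)=0$. The classifying map of $X\to X/W_1$ factors through $Y/W_1$. So $o$ vanishes on $X/W_1$, and it is killed by the index of $W_1$.
\end{proof}

\begin{pp}\label{pp:upper}
  We have $g_{\mathrm{line}}\leq19$.
\end{pp}

\begin{proof}
  Lemmas~\ref{lm:two} and~\ref{lm:fortyfive} give $o=0$.
\end{proof}

\section{Plane quartics}\label{S:Quartics}
The aim of this section is the following result.

\begin{thm}\label{thm:quartics}
  The coverings that order the bitangents and the flexes of a plane quartic have Schwarz genus $g_{\mathrm{btg}}=g_{\mathrm{flex}}=15$.
\end{thm}

In view of \eqref{eq:CG}, only the lower bounds need a proof. We give a common criterion in Section~\ref{S:Quartics:Tori}. We then verify it near a union of four lines in Section~\ref{S:Quartics:Btg}, and near the Fermat quartic in Section~\ref{S:Quartics:Flex}.

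\subsection{Symmetric tori}\label{S:Quartics:Tori}
Let $B$ be $B_{\mathrm{btg}}$ or $B_{\mathrm{flex}}$, and let $m$ be $28$ or $24$, respectively. The group $\PU_3$ acts on $B$ and on its ordering covering. Put $T=(S^1)^6\subset\CC^6$.

\begin{lm}\label{lm:torus}
  Let $V\subset\PU_3$ be a Klein four-group that acts faithfully on $T$ by permuting the coordinates, and let $j\colon T\to B$ be a $V$-map. Suppose that the monodromies along the six coordinate circles generate a subgroup $(\ZZ/2)^6$ of $\Sy_m$. Then the ordering covering of $B$ has genus at least $15$.
\end{lm}

\begin{proof}
  Consider the closed 14-manifold $N=\PU_3\times_VT$ and the map $N\to B$ sending $[g,z]$ to $g\,j(z)$. The group $H=(\ZZ/2)^6\rtimes V$ acts on a second copy $T'$ of the torus by signed permutations, and squaring the coordinates identifies $T'/(\ZZ/2)^6$ with $T$. So $\PU_3\times T'\to N$ is a principal $H$-bundle.

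  The pullback of the ordering covering to $T$ is $V$-equivariant. As $V$ fixes the point $(1,\dots,1)$, this pullback is described by a homomorphism $\ZZ^6\rtimes V\to\Sy_m$. By assumption, the homomorphism factors through a map $\rho\colon H\to\Sy_m$ that is injective on $(\ZZ/2)^6$. The kernel of $\rho$ is a normal subgroup meeting the normal subgroup $(\ZZ/2)^6$ trivially, so it centralizes $(\ZZ/2)^6$. Since $V$ acts faithfully, the centralizer is $(\ZZ/2)^6$ itself. Hence $\rho$ is injective.

  The pullback of the ordering covering to $N$ is the extension of $\PU_3\times T'\to N$ along $\rho$. By \ref{G:join} and \ref{G:ind}, it suffices to find a class in $H^{14}(H;\FF_2)$ that is nonzero on $N$.

  Let $w\in H^6(H;\FF_2)$ be the top Stiefel--Whitney class of the signed permutation representation $\RR^6$. On a fiber $T$ of $N\to\PU_3/V$, it restricts to the product of the six coordinate classes. By \eqref{eq:Klein}, some $c\in H^8(V;\FF_2)$ is nonzero on $\PU_3/V$. We regard $c$ as a class of $H$ and integrate along the fibers:
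  \[
    \langle cw,[N]\rangle=\langle c,[\PU_3/V]\rangle\,\langle w,[T]\rangle=1 . \qedhere
  \]
\end{proof}

\subsection{Bitangents}\label{S:Quartics:Btg}
Let $V$ be the group of sign changes of the coordinates $x,y,z$. It fixes the form
\[
  F_0=(x+y+z)(x+y-z)(x-y+z)(x-y-z) .
\]
The six nodes of this curve are represented by the vectors $(1,\pm1,0)$, $(1,0,\pm1)$ and $(0,1,\pm1)$. The group $V$ permutes them faithfully, up to sign. Evaluation at these vectors is a $V$-equivariant isomorphism from the span of
\[
  x^2y^2 ,\ x^3y ,\ x^2z^2 ,\ x^3z ,\ y^2z^2 ,\ y^3z
\]
to the permutation representation $\CC^6$. Let $a\mapsto G_a$ be its inverse, and put $j(a)=F_0+\delta G_a$ for $a\in T$ and a small $\delta>0$.

In an affine chart near the node $\nu$, the form $j(a)$ has a single critical point, with critical value $\delta a_\nu+O(\delta^2)$. So $j(a)$ is smooth, and $j\colon T\to B_{\mathrm{btg}}$ is a $V$-map. Moreover, the $\nu$-th coordinate circle winds once around the $\nu$-th local branch of the discriminant, and zero times around the others. By the Picard--Lefschetz formula, it acts on the first homology of the curve with coefficients in $\FF_2$ as the transvection
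\[
  v\longmapsto v+\langle v,e_\nu\rangle e_\nu ,
\]
where $e_\nu$ is the vanishing cycle.

The $e_\nu$ are pairwise orthogonal, so the six transvections are commuting involutions. A product of some of them is trivial exactly when the corresponding sum of the tensors $e_\nu\otimes e_\nu$ vanishes.

The dual graph of $F_0$ is the complete graph on four vertices. The $e_\nu$ span a space $\FF_2^3$, the relations between them being the cuts of this graph. Every nonempty cut has at least three edges, so the $e_\nu$ are six distinct nonzero vectors. The squares $e\otimes e$ of the seven nonzero vectors of $\FF_2^3$ span the six-dimensional space of symmetric tensors, and their sum is zero. This is therefore their only relation, and any six of them are independent. So the transvections generate a subgroup $(\ZZ/2)^6$ of $\mathrm{Sp}_6(\FF_2)$.

The bitangents correspond to the odd theta characteristics, on which $\mathrm{Sp}_6(\FF_2)$ acts faithfully \cite{Harris}. Lemma~\ref{lm:torus} now gives $g_{\mathrm{btg}}\geq15$.

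\subsection{Flexes}\label{S:Quartics:Flex}
Let $F=x^4+y^4+z^4$, and let $V$ be generated by $x\mapsto-x$ and $y\leftrightarrow z$. The curve $F=0$ has the twelve hyperflexes
\[
  P_1(\eta)=(0:\eta:1) , \quad P_2(\eta)=(1:0:\eta) , \quad P_3(\eta)=(1:\eta:0) , \qquad \eta^4=-1 .
\]
Each counts twice, so they account for all 24 flexes. We deform $F$ by
\[
  G=a_1y^2z^2+a_2x^2z^2+a_3x^2y^2+d_1x^2yz+d_2xy^2z+d_3xyz^2 .
\]
For small $G$, the two flexes of $F+G$ near a hyperflex $P$ are the roots of a quadratic polynomial. We denote its discriminant by $\Delta_P(G)$.

Near $P_1(\eta)$ and in the chart $z=1$, the curve is the graph of
\[
  y=\eta-\frac{x^4+G(x,\eta,1)}{4\eta^3}+O\bigl(x^8,\ |G|x^4,\ |G|^2\bigr) ,
\]
and its flexes are the zeros of $y''$. So the linear part of $\Delta_P$ is a nonzero multiple of the coefficient of $x^2$ in $G(x,\eta,1)$. The other hyperflexes are treated in the same way. Up to nonzero factors, the linear parts at $P_1(\eta)$, $P_2(\eta)$ and $P_3(\eta)$ are
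\[
  L_1(\eta)=\eta^2a_3+a_2+\eta d_1 , \quad
  L_2(\eta)=\eta^2a_1+a_3+\eta d_2 , \quad
  L_3(\eta)=\eta^2a_1+a_2+\eta d_3 .
\]

Put $\zeta=e^{\pi i/4}$. The group $V$ permutes the four forms $L_2(\pm\zeta)$, $L_3(\pm\zeta)$ simply transitively, and it fixes $a_1$ and $d_1$. These six forms are coordinates on the space of all $G$. For $s\in T$ and a small $\epsilon>0$, we define $G_s$ by
\[
  \bigl(L_2(\zeta),L_2(-\zeta),L_3(\zeta),L_3(-\zeta)\bigr)=\epsilon^2(s_1,s_2,s_3,s_4) , \qquad
  a_1=s_5 , \qquad d_1=s_5\bigl(i\sqrt2+\epsilon s_6\bigr) .
\]
Then $a_2$ and $a_3$ are $-is_5+O(\epsilon^2)$, while $d_2$ and $d_3$ are $O(\epsilon^2)$. The other eight linear parts take the values
\begin{align*}
  L_2(\pm i\zeta),\ L_3(\pm i\zeta)&=-2is_5+O(\epsilon^2) , \\
  L_1(\eta)&=\eta s_5\bigl(2i\sqrt2+\epsilon s_6\bigr)+O(\epsilon^2) &&\text{for }\eta=-\zeta^{\pm1} , \\
  L_1(\eta)&=\epsilon\,\eta s_5s_6+O(\epsilon^2) &&\text{for }\eta=\zeta^{\pm1} .
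\end{align*}
Fix $\epsilon$ so small that in each line the error term is smaller than the main term. Then put $j(s)=F+\delta G_s$, with $\delta>0$ so small that each $\Delta_P(\delta G_s)$ is dominated by its linear part. None of the discriminants vanishes on $T$. So $j\colon T\to B_{\mathrm{flex}}$ is a $V$-map, where $V$ permutes $s_1,\dots,s_4$ simply transitively and fixes $s_5$ and $s_6$.

A loop exchanges the two flexes near $P$ exactly when $\Delta_P$ has odd winding number along it. The formulas above give these numbers. The circles of $s_1,\dots,s_4$ each exchange one of four distinct pairs of flexes. The circle of $s_5$ exchanges each of the other eight pairs. The circle of $s_6$ exchanges exactly two of those eight pairs. These six commuting involutions are independent, and Lemma~\ref{lm:torus} gives $g_{\mathrm{flex}}\geq15$. Theorem~\ref{thm:quartics} is proved.

\section{Applications}\label{S:Appl}
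We return to Smale's motivation. An \emph{algorithm} in the sense of \cite{Smale} is a finite rooted tree. Its computation nodes evaluate rational functions, and its branching nodes test the sign of a real number. The \emph{topological complexity} of a problem is the least number of branching nodes in an algorithm that solves it. In the problems of \cite{CG}, the input is a form defining a point of $B_{\mathrm{line}}$, $B_{\mathrm{btg}}$ or $B_{\mathrm{flex}}$. The output is a list of all lines, bitangents or flexes, each within a prescribed distance $\epsilon$. The lower bounds of \cite{CG} are 15, 8 and 8.

\begin{cor}\label{cor:alg}
  For sufficiently small $\epsilon$, finding the 27 lines on a cubic surface has topological complexity at least $18$. Finding the 28 bitangents or the 24 flexes of a plane quartic has topological complexity at least $14$.
\end{cor}

\begin{proof}
  We recall Smale's argument. Let $Z$ be a compact set of inputs. An algorithm with $b$ branching nodes divides $Z$ into $b+1$ subsets, on each of which its output is continuous. If $\epsilon$ is small, replacing each output by the nearest solution gives a section of the ordering covering over each subset. These sections extend to open neighborhoods, so the genus over $Z$ is at most $b+1$.

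  The inputs are forms, not points of projective space, so we must check that our lower bounds hold over a compact set of forms. The admissible forms of discriminant one make up a smooth affine variety $B'$, which has a compact deformation retract. It is a covering of the base, of degree $32$ for cubic surfaces and $27$ for quartics.

  For quartics the degree is odd. The class constructed in Lemma~\ref{lm:torus} therefore remains nonzero on the pullback of $B'$ to $N$, and the genus over $B'$ is at least $15$. For cubic surfaces, let $X'$ be the pullback of $X$ to $B'$. If there were a $W$-map $X'\to J_{17}(W)$, we could precompose it with the transfer $C(X)\to C(X')$. The composite would be multiplication by $32$ on $H_0$, contrary to Proposition~\ref{pp:lower}. So the genus over $B'$ is at least $19$.
\end{proof}

By Theorems~\ref{thm:lines} and~\ref{thm:quartics}, the genera of these coverings cannot yield larger bounds. We do not claim that algorithms attaining the bounds exist.

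\appendix

\section{Computations}\label{A:comp}

\subsection{Proof of Lemma \ref{lm:vanish}}
We first present $H_1(M;\FF)=\FF^R/\Quad$ as an extension of two simpler $W_0$-modules, and then show that neither has cohomology in degree four.

\subsubsection{The roots}
Let $C_i$ be the set of three weights of a fundamental representation of the $i$-th subsystem of type $A_2$. For a suitable choice of these representations, the roots of $E_6$ outside the three subsystems are $\pm(v_1+v_2+v_3)$ with $v_i\in C_i$. As a $W_0$-set, we thus have
\[
  R=R_0\sqcup R_1 , \qquad R_0\cong C_1\sqcup C_2\sqcup C_3 , \qquad R_1\cong C_1\times C_2\times C_3 .
\]
Consider the triples in $\ZZ^{C_1}\oplus\ZZ^{C_2}\oplus\ZZ^{C_3}$ whose three coordinate sums agree. The lattice $Q$ is the quotient of this group by the vector all of whose entries are one. Hence the linear forms $Q\to\FF$ restrict on $C_1\times C_2\times C_3$ to the functions $f_1+f_2+f_3$, where $f_i\colon C_i\to\FF$ and the nine values of the $f_i$ add up to zero. If we identify each $C_i$ with $\FF$ and call the coordinates $a,b,c$, these functions are spanned by
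\[
  1 ,\quad a ,\quad b ,\quad c ,\quad a^2-b^2 ,\quad b^2-c^2 .
\]

\subsubsection{The extension}
The image of $\Quad$ in $\FF^{R_1}$ is spanned by the products of two such functions. Each product is a sum of functions of at most two of the variables. Conversely, we have
\[
  a(a^2-b^2)=a-ab^2 , \qquad (a^2-b^2)^2=a^2+b^2+a^2b^2 ,
\]
and similarly for the other pairs of variables. So the image contains every monomial in at most two variables, and it has dimension $27-8=19$. The cokernel of $\Quad\to\FF^{R_1}$ is
\[
  U=U_1\otimes U_2\otimes U_3 , \qquad U_i=\FF^{C_i}/\text{constants} .
\]

The kernel $Z_0$ of $\Quad\to\FF^{R_1}$ has dimension $21-19=2$. Let $n_i$ be the squared length of the projection to the plane of the $i$-th subsystem, where roots have squared length $2$. The differences $n_i-n_j$ are integer-valued quadratic forms on $Q$. They vanish on $R_1$, where each $n_i$ equals $2/3$. On $R_0$, the function $n_i$ is twice the characteristic function of $C_i$. So $Z_0\subset\FF^{R_0}$ consists of the functions that are constant on each $C_i$, with the three constants adding up to zero. We obtain an exact sequence of $W_0$-modules
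\begin{equation}\label{eq:ext}
  0\longrightarrow\FF^{R_0}/Z_0\longrightarrow H_1(M;\FF)\longrightarrow U\longrightarrow0 .
\end{equation}

\subsubsection{The quotient}
The group $H^j(\Sy_3;\FF)$ is $\FF$ if $j$ is congruent to $0$ or $3$ modulo $4$, and zero otherwise. By Shapiro's lemma, $H^*(\Sy_3;\FF^{C_i})$ is $\FF$, concentrated in degree zero. The long exact sequence then gives $H^j(\Sy_3;U_i)=0$ for $j\leq1$. By the K\"unneth formula, $H^j(W_0;U)=0$ for $j\leq5$.

\subsubsection{The submodule}
The K\"unneth formula also shows that $H^5(W_0;\FF)=0$, and that $H^4(W_0;\FF)$ has the basis $\xi_1^2,\xi_2^2,\xi_3^2$. Since $Z_0$ is a trivial module, we get an exact sequence
\[
  H^4(W_0;Z_0)\longrightarrow H^4(W_0;\FF^{R_0})\longrightarrow H^4(W_0;\FF^{R_0}/Z_0)\longrightarrow0 .
\]
The first term consists of the triples $(h_1,h_2,h_3)$ in $H^4(W_0;\FF)$ with sum zero. By Shapiro's lemma, the second term is the direct sum of the three quotients $H^4(W_0;\FF)/\FF\xi_i^2$, and the first map reduces $h_i$ modulo $\xi_i^2$.

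Any triple can be changed into one with sum zero by adding a multiple of $\xi_i^2$ to each $h_i$. So the first map is surjective, and $H^4(W_0;\FF^{R_0}/Z_0)=0$. Together with $H^4(W_0;U)=0$ and \eqref{eq:ext}, this proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AF} A.~Andreotti and T.~Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. 69 (1959), 713--717.

\bibitem{Arone} G.~Arone, \emph{A note on the homology of $\Sigma_n$, the Schwartz genus, and solving polynomial equations}, Contemp. Math. 399 (2006), 1--10. arXiv:math/0505388.

\bibitem{BG} O.~Bergvall and F.~Gounelas, \emph{Cohomology of moduli spaces of Del Pezzo surfaces}, Math. Nachr. 296 (2023), 80--101.

\bibitem{Brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Carter} R.~W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972), 1--59.

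\bibitem{CG} W.~Chen and X.~Gu, \emph{Topological complexity of enumerative problems and classifying spaces of $\PU_n$}, arXiv:2411.00497.

\bibitem{CW} W.~Chen and Z.~Wan, \emph{Topological complexity of finding flex points on cubic plane curves}, arXiv:2306.17303.

\bibitem{DPS} C.~De~Concini, C.~Procesi and M.~Salvetti, \emph{On the equation of degree 6}, Comment. Math. Helv. 79 (2004), 605--617.

\bibitem{Dehling} M.~Dehling, \emph{On weak Lie 3-algebras}, arXiv:1710.11104.

\bibitem{Dolgachev} I.~V. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem{HKT} P.~Hacking, S.~Keel and J.~Tevelev, \emph{Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces}, Invent. Math. 178 (2009), 173--227.

\bibitem{Harris} J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. 46 (1979), 685--724.

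\bibitem{Ozaydin} M.~\"Ozaydin, \emph{Equivariant maps for the symmetric group}, preprint, University of Wisconsin--Madison, 1987.

\bibitem{Schwarz} A.~S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. Ser. 2, 55 (1966), 49--140.

\bibitem{Smale} S.~Smale, \emph{On the topology of algorithms, I}, J. Complexity 3 (1987), 81--89.

\bibitem{Vassiliev} V.~A. Vassiliev, \emph{Braid group cohomologies and algorithm complexity}, Funct. Anal. Appl. 22 (1988), 182--190.

\end{thebibliography}

\end{document}
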